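\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{charter}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\textsc{Proof}\quad}{\hfill $\blacksquare$\\}

\renewcommand{\phi}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\K}{\mathsf{K}}
\newcommand{\hK}{\widehat{\K}}
\newcommand{\Kh}{\mathsf{K\!h}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prop}{\mathbf{P}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\EL}{\mathbf{EL}}
\newcommand{\DELKh}{\mathbf{DELKh}}
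\newcommand{\InqB}{\mathbf{InqB}}
\newcommand{\APAL}{\mathbf{APAL}}
\newcommand{\SDELKh}{\mathsf{SDELKh}}
\newcommand{\SFive}{\mathsf{S5}}
\newcommand{\AEXP}{\mathrm{AEXP(poly)}}
\newcommand{\ax}[1]{\mathtt{#1}}

\begin{document}

\title{Inquisitive Logic and Knowing How with Many Agents:\\ Exact Complexity and the Limits of Axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang and Wang interpret propositional inquisitive logic in a single-agent dynamic epistemic logic of knowing how. They axiomatize this logic, reduce it to S5, and ask what happens with several agents. We determine the complexity of validity for every finite number of agents and every positive bound on the nesting of the update modality. With one agent, the bounded fragments are complete for the levels of the exponential hierarchy, and the full logic is complete for alternating exponential time with polynomially many alternations. With two or more agents, the update modality has two natural readings, and neither admits a recursive axiomatization. If it ranges over all submodels, validity is as hard as truth in second-order arithmetic. If it ranges over definable submodels, validity is $\Pi^1_1$-complete. The latter result shows that arbitrary public announcement logic is not recursively axiomatizable, even without common knowledge. The original axiomatization and reduction do extend to the formulas in which each update concerns a single agent.
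\end{abstract}

\section{Introduction}

\textit{Inquisitive logic} treats statements and questions together by evaluating formulas on information states \cite{CR11}. Wang, Wang and Wang \cite{WWW22} read the support of a formula $\alpha$ by a state as \textit{knowing how to resolve $\alpha$}, written $\Kh\alpha$. Their language $\DELKh$ also contains the know-that modality $\K$ and an update modality $\Box$, which ranges over submodels. The update modality is needed to explain inquisitive implication:
$$\Kh(\alpha\to\beta)\lra\K\Box(\Kh\alpha\to\Kh\beta).$$
Their main theorem is a complete axiomatization of $\DELKh$. Its proof eliminates $\Kh$ and $\Box$, so the logic reduces to $\SFive$ and is decidable. All of this is for one agent, and the multi-agent case is left open in \cite[Section 7]{WWW22}.

With $n$ agents, one has to decide what an update is. On the \textit{submodel reading}, any set of worlds may be kept, exactly as in \cite{WWW22}. On the \textit{definable reading}, the set must be defined by an epistemic formula, as in arbitrary public announcement logic ($\APAL$) \cite{BBDHHL08}. The readings agree when $n=1$. Multi-agent $\APAL$ is known to be more expressive than $\SFive_n$ \cite{BBDHHL08} and undecidable \cite{FD08,ADF16}. Neither fact rules out an axiomatization. The finitary system first proposed for $\APAL$ turned out to be unsound \cite{Kuijer15}, and whether a correct one exists is listed as an open problem by Galimullin and Kuijer \cite{GK23}. They give a negative answer for the extension of $\APAL$ with common knowledge.

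We settle the question for both readings. The \textit{depth} of a formula is the maximal nesting of $\Box$ in it.

\begin{theorem}\label{thm.main}
The validity problem of $\DELKh_n$ is complete for the following classes.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & depth $\leq 1$ & depth $\leq k$, $k\geq 2$ & any depth\\
\hline
$n=1$, either reading & $\mathrm{coNEXP}$ & $\Pi^E_k$ & $\AEXP$\\
$n\geq 2$, submodel reading & $\Pi^1_2$ & $\Pi^1_{k+1}$ & second-order arithmetic\\
$n\geq 2$, definable reading & $\Sigma^0_1$ & $\Pi^1_1$ & $\Pi^1_1$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
The first row refers to polynomial-time reductions and the others to computable many-one reductions. The entry ``second-order arithmetic'' means equivalence with the set of true sentences of that language.

Our contributions are thus the following.
\begin{itemize}
\item We sharpen the decidability result of \cite{WWW22} to exact bounds.
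\item We show that, on either reading, $\DELKh_n$ is recursively axiomatizable if and only if $n=1$.
\item We show that $\APAL$ with $n\geq 2$ agents is $\Pi^1_1$-complete, and so has no recursive axiomatization.
\item We extend the axiomatization and the reduction of \cite{WWW22} to the multi-agent formulas in which each $\Box$ has only one agent in its scope.
\end{itemize}

The idea behind the result on $\APAL$ is that announcements are finite formulas. Using two nested updates, we can require that the proposition letters carry no information about positions in a chain, and also that every position can be told apart from the next by an announcement. Such an announcement can only count the steps to the beginning of the chain. Every position must therefore be finitely far from the beginning. This takes over the role of common knowledge in \cite{GK23}.

\paragraph{Structure of the paper} Section \ref{sec.pre} collects the results that we use. Section \ref{sec.logic} defines the multi-agent logic and axiomatizes its local fragment. Section \ref{sec.one} proves the first row of Theorem \ref{thm.main}, and Section \ref{sec.many} proves the other two. Sections \ref{sec.rel} and \ref{sec.conc} discuss related work and further questions.

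\section{Preliminaries}\label{sec.pre}

Fix a countably infinite set $\Prop$ of letters. The language $\PL$ is built from $\Prop$ and $\bot$ with $\land,\lor,\to$, and $\neg\alpha$ abbreviates $\alpha\to\bot$.

\begin{definition}[Support \cite{CR11}]
Let $s$ be a set of worlds, each with a valuation $V(w)\subseteq\Prop$.
\begin{enumerate}
\item $s\Vdash p$ iff $p\in V(w)$ for all $w\in s$, and $s\Vdash\bot$ iff $s=\varnothing$.
\item $s\Vdash\alpha\land\beta$ iff $s$ supports both formulas, and $s\Vdash\alpha\lor\beta$ iff it supports one of them.
\item $s\Vdash\alpha\to\beta$ iff every $t\subseteq s$ that supports $\alpha$ supports $\beta$.
\end{enumerate}
$\InqB$ is the set of formulas supported by all states.
\end{definition}
Support is \textit{persistent}: it passes from a state to its subsets. It depends only on which valuations of the letters of $\alpha$ occur in $s$.

In \cite{WWW22}, a model is a non-empty set $s$ of worlds, $\K$ ranges over $s$, and $\Box$ ranges over the subsets containing the current world. The formula $\Kh\alpha$ says that $\alpha$ has a resolution common to all worlds. We need only the following facts.

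\begin{theorem}[\cite{WWW22}]\label{thm.www}
\begin{enumerate}
\item $\Kh\alpha$ is true in $s$ iff $s\Vdash\alpha$.
\item From $\alpha$ one can compute $\beta_1,\dots,\beta_m\in\PL$ such that $\Kh\alpha\lra\K\beta_1\lor\dots\lor\K\beta_m$ is valid.
\item The system $\SDELKh$ of \cite[Section 4]{WWW22} is sound and complete. For every formula one can compute a provably equivalent one whose only modality is $\K$.
\end{enumerate}
\end{theorem}

Let $\Sigma^E_k=\mathrm{NEXP}^{\Sigma^p_{k-1}}$, and let $\Pi^E_k$ consist of the complements of these languages. $\AEXP$ is alternating time $2^{\mathrm{poly}}$ with polynomially many alternations. It is closed under complement. Consider sentences
\begin{equation}\label{eq.qbsf}
\exists F_1\,\neg\exists F_2\,\neg\cdots\neg\exists F_k\ \forall y_1\dots y_l\ \theta.
\end{equation}
Here the $F_j$ are disjoint finite sets of symbols for Boolean functions of arity at most $l$, and the $y_j$ are Boolean variables. The matrix $\theta$ is a Boolean combination of the $y_j$ and of terms $f(\bar z)$, where $\bar z$ is a tuple of these variables.

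\begin{theorem}[\cite{BW98,Luck16}]\label{thm.qbsf}
Truth of (\ref{eq.qbsf}) is $\Sigma^E_k$-hard for each fixed $k\geq1$, and $\AEXP$-hard when $k$ is unbounded.
\end{theorem}
To obtain this form, use the characterization of these classes in \cite[Section 2]{Luck16}: alternating quantifiers over oracles, one dual quantifier over a word, and a deterministic polynomial-time computation. Cook's encoding describes the computation by further Boolean variables. They can be quantified either way, since the run is unique.

A \textit{tile system} is a finite set $T$ with relations $T_r,T_u\subseteq T^2$. Put $r(i,j)=(i+1,j)$ and $u(i,j)=(i,j+1)$. A \textit{tiling} is a map $\lambda:\Nat^2\to T$ with $(\lambda(x),\lambda(f(x)))\in T_f$ for all $x$ and $f\in\{r,u\}$.

\begin{theorem}[\cite{Berger66,Harel85}]\label{thm.tile}
The existence of a tiling is $\Pi^0_1$-complete. The existence of a tiling in which a given tile $t_0$ occurs infinitely often in the bottom row is $\Sigma^1_1$-complete.
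\end{theorem}
For the normal forms and closure properties of the analytical hierarchy we refer to \cite{Rogers67}.

\section{The multi-agent logic of knowing how}\label{sec.logic}

\subsection{Language and semantics}

\begin{definition}[Language $\DELKh_n$]
For a set of $n$ agents, $1\leq n<\omega$, the formulas are
$$\phi::=p\mid\bot\mid(\phi\land\phi)\mid(\phi\lor\phi)\mid(\phi\to\phi)\mid\K_i\phi\mid\Kh_i\alpha\mid\Box\phi,$$
where $i$ is an agent and $\alpha\in\PL$. The duals of $\K_i$ and $\Box$ are $\hK_i$ and $\Diamond$. $\EL_n$ is the fragment without $\Kh_i$ and $\Box$.
\end{definition}

A \textit{model} $\M=\lr{W,(\sim_i)_i,V}$ has a non-empty set $W$ of worlds, an equivalence relation $\sim_i$ for each agent, and a valuation $V:W\to\wp(\Prop)$. We write $[w]_i$ for the $i$-class of $w$ and $\M|X$ for the restriction of $\M$ to $X\subseteq W$. \textit{Announcing} $\psi\in\EL_n$ restricts $\M$ to the worlds where $\psi$ is true. The result is $\M|\psi$.

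\begin{definition}[Semantics]
Letters and connectives are classical, and:
$$\begin{array}{|lcl|}
\hline
\M,w\vDash\K_i\phi&\iff&\M,v\vDash\phi\text{ for all }v\in[w]_i\\
\M,w\vDash\Kh_i\alpha&\iff&[w]_i\Vdash\alpha\\
\hline
\M,w\vDash\Box\phi&\iff&\M|X,w\vDash\phi\text{ whenever }w\in X\subseteq W\quad\text{(submodel reading)}\\
\M,w\vDash\Box\phi&\iff&\M|\psi,w\vDash\phi\text{ for all }\psi\in\EL_n\text{ true at }w\quad\text{(definable reading)}\\
\hline
\end{array}$$
\end{definition}
By Theorem \ref{thm.www}(1), the clause for $\Kh_i$ says that $\alpha$ has a resolution common to all of $[w]_i$. By Theorem \ref{thm.www}(2), $\Kh_i$ can be eliminated effectively without changing the depth. On the definable reading, the $\Kh$-free formulas are the formulas of $\APAL$ without explicit announcement operators.

\subsection{Axiomatizing the local fragment}

An \textit{$i$-formula} mentions no agent other than $i$. A formula is \textit{local} if the scope of each $\Box$ in it is an $i$-formula for some $i$.

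\begin{lemma}\label{lem.single}
Let $\phi$ be an $i$-formula, and restrict all valuations to a finite set of letters containing those of $\phi$. On either reading, $\M,w\vDash\phi$ iff $\phi$ is true at $V(w)$ in the single-agent model $s=\{V(v)\mid v\in[w]_i\}$.
\end{lemma}
\begin{proof}
By induction on $\phi$, where only $\Box$ needs comment. Every update retaining $w$ replaces $s$ by some $t$ with $V(w)\in t\subseteq s$. Every such $t$ arises by announcing the disjunction of the descriptions of its members.
\end{proof}

Let $\SDELKh_n$ consist of one copy of $\SDELKh$ for each agent, with a shared $\Box$. The axioms and rules may be instantiated in any way that yields local formulas.

\begin{theorem}\label{thm.local}
On either reading, $\SDELKh_n$ is sound and complete for the local formulas. Every local formula is provably equivalent to an $\EL_n$-formula, and validity of local formulas is decidable.
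\end{theorem}
\begin{proof}
The tautologies, the $\SFive$ axioms and the rules are sound in general. Any other local instance of an axiom is an $i$-formula for some $i$, so it is valid by Lemma \ref{lem.single} and Theorem \ref{thm.www}.

In a local formula, each maximal subformula beginning with $\Box$ or $\Kh_i$ mentions at most one agent. Theorem \ref{thm.www}(3) gives a provably equivalent $\EL_n$-formula. We may substitute it, because only connectives and normal modalities $\K_j$ lie above the subformula. Completeness and decidability now follow from those of $\SFive_n$.
\end{proof}

Reduction already fails when two agents $a,b$ are compared under one $\Box$. The argument is essentially that of \cite{BBDHHL08}.

\begin{proposition}\label{prop.nored}
On either reading, $\Box(\hK_ap\to\hK_bp)$ is not equivalent to any $\EL_n$-formula.
\end{proposition}
\begin{proof}
Let $\chi\in\EL_n$, and let $q\neq p$ be a letter not in $\chi$. Let $\M$ have worlds $w,v$, related by both $a$ and $b$, with $p$ true only at $v$. Let $\N$ have $a$-classes $\{w,v_1\},\{w',v_2\}$ and $b$-classes $\{w,v_2\},\{w',v_1\}$, with $p$ true only at $v_1,v_2$ and $q$ true only at $v_1$. Other agents have the identity relation and other letters are false. Apart from $q$, the two models are bisimilar at $w$, so they agree on $\chi$. Our formula holds at $\M,w$. Announcing $p\to q$ refutes it at $\N,w$.
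\end{proof}

\section{One agent}\label{sec.one}

Let $n=1$. By Lemma \ref{lem.single} the readings agree, and a model for $\phi$ can be taken to be a set of valuations of its letters. The first part of the next lemma is the coherence property of inquisitive formulas (cf.\ \cite{CG22}).

\begin{lemma}[Small witnesses]\label{lem.small}
\begin{enumerate}
\item If $s\nVdash\alpha$, then $t\nVdash\alpha$ for some $t\subseteq s$ with $|t|\leq|\alpha|$.
\item If $\psi$ is $\Box$-free and $s,w\vDash\psi$, then $t,w\vDash\psi$ for some $t$ with $w\in t\subseteq s$ and $|t|\leq|\psi|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $\alpha$. For a letter or $\bot$, one world suffices. For $\land$, take a witness for a failing conjunct. For $\lor$, take the union of two witnesses. For $\beta\to\gamma$, take $t'\subseteq s$ supporting $\beta$ but not $\gamma$, and shrink it to a witness for $\gamma$. By persistence this still supports $\beta$.

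(2) Put into $t$ the world $w$, a counterexample for each false subformula $\K\chi$, and the worlds given by (1) for each false subformula $\Kh\alpha$. By induction, every subformula keeps its truth value at the worlds of $t$.
\end{proof}

In all lower bounds we use \textit{colours}. Given finitely many names, reserve one letter for each. A name $c$ then abbreviates the statement that its letter is the only true reserved letter. Thus a world has at most one colour.

\begin{theorem}\label{thm.one}
For $n=1$ and $k\geq1$, satisfiability of formulas of depth at most $k$ is $\Sigma^E_k$-complete. For arbitrary formulas it is $\AEXP$-complete.
\end{theorem}
\begin{proof}
\textit{Upper bounds.} Let $\ell=|\phi|$, so that $|s|\leq2^\ell$. Support on a set of at most $\ell+1$ worlds can be tabulated in time $2^{O(\ell)}$. By Lemma \ref{lem.small}, we can evaluate $\Kh\alpha$, and $\Diamond\psi$ for $\Box$-free $\psi$, by running through the subsets of size at most $\ell+1$. Hence formulas of depth at most $1$ can be evaluated in time $2^{O(\ell^2)}$.

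Pad the input $(\phi,s,w)$ to length $2^{O(\ell^2)}$. We claim that evaluation at depth $k$ is in $\mathrm{P}^{\Sigma^p_{k-1}}$. We have just seen this for $k=1$. If it holds for $k$, then evaluating $\Diamond\psi$ with $\psi$ of depth $k$ is in $\Sigma^p_k$, by guessing a subset. Labelling the worlds bottom-up with this oracle handles depth $k+1$. Guessing $s$ and $w$ now puts satisfiability in $\Sigma^E_k$. For unbounded depth, the evaluation game has $O(\ell)$ moves, each choosing a subformula, a world or a subset of $s$. This gives $\AEXP$.

\textit{Lower bounds.} Given a sentence (\ref{eq.qbsf}), treat $y_1,\dots,y_l$ as letters. Take a colour $h$ and two colours $f_0,f_1$ for each function symbol $f$. Let
$$\ax{All}=h\land\K\Big(h\to\bigwedge_j\Diamond\big(\hK(h\land y_j)\land\hK(h\land\neg y_j)\land\bigwedge_{i\neq j}(\K(h\to y_i)\lor\K(h\to\neg y_i))\big)\Big).$$
This says that the current world has colour $h$, and that the values of $\bar y$ at $h$-worlds are closed under flipping one bit. So all values occur. For a colour $c\neq h$ and a tuple $\bar z=z_1\dots z_m$ of variables, let
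$$\ax{Look}(c,\bar z)=\Diamond\Big(\hK c\land\bigwedge_{j\leq m}\big((z_j\to\K(c\to y_j))\land(\neg z_j\to\K(c\to\neg y_j))\big)\Big).$$
This is true at an $h$-world $v$ iff, at some $c$-world, $y_1\dots y_m$ have the values that $\bar z$ has at $v$. Write $f^*_e$ for $\ax{Look}(f_e,y_1\dots y_m)$, where $m$ is the arity of $f$, and put
$$\ax{St}_j=\ax{All}\land\K\Big(h\to\bigwedge_{f\in F_1\cup\dots\cup F_j}(f^*_1\lra\neg f^*_0)\land\bigwedge_{f\in F_{j+1}\cup\dots\cup F_k}(f^*_1\land f^*_0)\Big).$$
A model of $\ax{St}_j$ determines an interpretation of $F_1,\dots,F_j$, and every interpretation comes from such a model. Its submodels satisfying $\ax{St}_{j+1}$ keep this interpretation, since worlds can only be deleted. They realize every interpretation of $F_{j+1}$.

Let $\Phi_k=\K(h\to\theta')$, where $\theta'$ replaces each $f(\bar z)$ in $\theta$ by $\ax{Look}(f_1,\bar z)$. For $j<k$, let $\Phi_j=\neg\Diamond(\ax{St}_{j+1}\land\Phi_{j+1})$. By downward induction, in a model of $\ax{St}_j$ the formula $\Phi_j$ expresses the part of (\ref{eq.qbsf}) following $\exists F_j$. So $\ax{St}_1\land\Phi_1$ is satisfiable iff (\ref{eq.qbsf}) is true. It has depth $k$ and polynomial size, and Theorem \ref{thm.qbsf} applies.
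\end{proof}

\begin{remark}
$\InqB$ itself is only PSPACE-complete. This follows from the PSPACE-completeness of its model checking problem \cite{GC24}. Lemma \ref{lem.small}(1) gives the upper bound. For the lower bound, $s\Vdash\alpha$ iff $(\neg\neg\bigvee_{w\in s}\chi_w)\to\alpha$ belongs to $\InqB$, where $\chi_w$ describes $V(w)$ on the letters of $\alpha$.
\end{remark}

\section{Two or more agents}\label{sec.many}

\subsection{Coding a grid}

Fix two agents $a\neq b$. We call the $b$-classes \textit{cells}. We use a \textit{root} colour $\rho$, a \textit{hub} colour $h$, two \textit{port} colours $f^+,f^-$ for each of finitely many directions $f$, and further colours called \textit{flags}. A cell \textit{carries} a colour if it contains a world of that colour. For ports $c,d$, a \textit{$(c,d)$-step} leads from a cell $x$ to a cell $y$ if a $c$-world in $x$ is $a$-related to a $d$-world in $y$. An \textit{$f$-step} is an $(f^+,f^-)$-step, and an \textit{$f^{-1}$-step} is its converse. We abbreviate:
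$$\begin{array}{|lll|}
\hline
\dot c=\hK_bc&\E\phi=\hK_a(h\land\phi)&\A\phi=\K_a(h\to\phi)\\
\lr{c,d}\phi=\hK_b(c\land\hK_a(d\land\phi))\quad&\lr{f}=\lr{f^+,f^-}&\lr{f^{-1}}=\lr{f^-,f^+}\\
\hline
\end{array}$$
Square brackets denote duals. For a word $\sigma$, the operator $\lr{\sigma}$ takes the steps of $\sigma$ from left to right.

A \textit{cell formula} is a Boolean combination of $\EL_n$-formulas $\K_b\chi$. Its truth value is constant on each cell. We evaluate our formulas at a world $w_0$ of colour $\rho$, and write $D$ for the set of cells containing a hub $a$-related to $w_0$. For a cell formula $\psi$, the formula $\A\psi$ says that $\psi$ holds throughout $D$.

The tiles of a tile system serve as flags in the cell formula
$$\ax{Tile}=\bigvee_{t\in T}\Big(\dot t\land\bigwedge_{t'\neq t}\neg\dot t'\Big)\land\bigwedge_{t\in T,\ f\in\{r,u\}}\Big(\dot t\to[f]\bigvee_{(t,t')\in T_f}\dot t'\Big).$$

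\begin{definition}[Standard grid]
Suppose that each direction is a function on $\Nat^2$ and that each $x\in\Nat^2$ is assigned a set of flags. The model $\G$ has a world $w_0$ of colour $\rho$. For each $x$ it has a world $(x,c)$ of colour $c$ whenever $c$ is $h$, a port, or a flag assigned to $x$. At each world only the letter of its colour is true.
\begin{itemize}
\item The $b$-classes are $\{w_0\}$ and, for each $x$, the set of all worlds $(x,c)$.
\item One $a$-class consists of $w_0$ and all hubs. For each $f$ and $y$, the \emph{link} $\{(y,f^-)\}\cup\{(x,f^+)\mid f(x)=y\}$ is an $a$-class. The remaining $a$-classes are singletons.
\item Any further agent has the same relation as $b$.
\end{itemize}
\end{definition}

\subsection{The submodel reading}

We begin with the upper bound.

\begin{lemma}\label{lem.ls}
On the submodel reading, every satisfiable formula has a countable model.
\end{lemma}
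\begin{proof}
We may ignore $\Kh$. Given $\M,w$, a countable closure process yields a countable set $U\ni w$ and a countable family $\mathcal F\ni W$ of sets of worlds with the following properties, for all $X\in\mathcal F$, $v\in X\cap U$ and $\psi$. If $\K_i\psi$ fails at $\M|X,v$, then some world of $X\cap U$ witnesses this. If $\Box\psi$ fails there, then some subset of $X$ in $\mathcal F$ witnesses this.

We show by induction on $\psi$ that $\M|X,v\vDash\psi$ iff $\M|(X\cap U),v\vDash\psi$, for all such $X$ and $v$. The first property handles $\K_i$. If $\Box\psi$ fails at $\M|X,v$ with witness $Y\in\mathcal F$, then by induction $Y\cap U$ is a witness in $\M|(X\cap U)$. Conversely, every submodel of $\M|(X\cap U)$ is a submodel of $\M|X$.
\end{proof}

For the lower bound we need a version of recurring tilings with set parameters.

\begin{lemma}\label{lem.tableau}
From an index of a $\Sigma^1_1$ relation $S\subseteq\wp(\Nat)^k$ one can compute a tile system with subsets $T_L$, $T_*$ and $T_e$ \textup{(}$e\in\{0,1\}^k$\textup{)} such that $S(X_0,\dots,X_{k-1})$ holds iff there is a tiling in which:
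\begin{enumerate}
\item the tiles of the left column are in $T_L$;
\item the tile at $(i,0)$ is in $T_e$, where $e$ lists the bits $X_0(i),\dots,X_{k-1}(i)$;
\item every column contains a tile of $T_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S(\bar X)$ as $\exists Y\forall i\exists j\,R(i,j,\bar X{\restriction}j,Y{\restriction}j)$ with $R$ decidable. Take a deterministic machine with a one-way infinite tape, holding $\bar X$ and $Y$ on read-only tracks. For $i=0,1,\dots$ in turn, it searches for a suitable $j$, and on finding one it marks square $i$ permanently. So $S(\bar X)$ holds iff, for some $Y$, every square is eventually marked.

The tile at $(i,t)$ records squares $i-1,i,i+1$ at time $t$, including the head and state. Square $-1$ is an end marker, which is never the middle entry of a tile. The relation $T_r$ says that overlapping entries agree. The relation $T_u$ says that the middle entry of the upper tile results from the lower tile by one transition. $T_L$ consists of the tiles beginning with the end marker, and $T_*$ of those with a marked middle entry. In $T_e$, the middle entry has input bits $e$, an arbitrary $Y$-bit and a blank work track. It holds the head, in the initial state, exactly when the first entry is the end marker. By induction on the rows, the tilings satisfying (1) and (2) are the runs on $\bar X$ and some $Y$.
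\end{proof}

Use the directions $r$, $u$ and $\pi$, where $\pi(i,j)=(i,0)$. Use flags $L$ and $B$ for the left column and bottom row, and auxiliary flags $q,q'$. Below, $c$ and $d$ range over all ports. Let
\begin{align*}
\ax{Full}&=\E(\dot L\land\dot B)\land\A\Big(\bigwedge_{f\in\{r,u,\pi\}}\lr{f}\dot h\land(\dot L\to[u]\dot L)\land(\dot B\to[r]\dot B)\Big),\\
\ax{Base}&=\rho\land\ax{Full}\land\A\Big(\dot q\land\dot q'\land\bigwedge_{c,d}[c,d]\dot h\land[r]\neg\dot L\land[u]\neg\dot B\\
&\hspace{10em}\land(\neg\dot L\to[u]\neg\dot L)\land(\neg\dot B\to[r]\neg\dot B)\Big).
\end{align*}
Let $\ax{Grid}$ be the conjunction of the following formulas:
\begin{center}
\begin{tabular}{ll}
$\ax{G1}$&$\A[c,d]\K_b(h\to\hK_a\rho)$\\
$\ax{G2}$&$\E(\gamma\land\lr{\sigma}(\dot h\land\dot q)\land\lr{\tau}\dot q')\to\E(\dot q\land\dot q')$\\
$\ax{G3}$&$\E(\dot L\land\dot B\land\dot q)\land\A(\dot q\to\lr{r}(\dot h\land\dot q)\land\lr{u}(\dot h\land\dot q))\to\A\dot q$
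\end{tabular}
\end{center}
In $\ax{G2}$, the triple $(\gamma,\sigma,\tau)$ ranges over $(\top,f,f)$ for $f\in\{r,u,\pi,r^{-1},u^{-1}\}$, together with $(\top,ru,ur)$, $(\top,\pi,u\pi)$ and $(\dot B,\pi,\varepsilon)$, where $\varepsilon$ is the empty word.

\begin{lemma}\label{lem.grid}
\begin{enumerate}
\item $\G,w_0\vDash\ax{Base}\land\Box\ax{Grid}$, if every cell carries $q,q'$ and the flags $L,B$ mark the left column and bottom row.
\item If $\M,w_0\vDash\ax{Base}\land\Box\ax{Grid}$, then $D$ is closed under steps. It can be identified with $\Nat^2$ so that the $r$-, $u$- and $\pi$-steps and the flags $L,B$ are those of $\G$.
\item In the situation of (2), a submodel containing $w_0$ satisfies $\ax{Full}$ iff it retains all these steps and flags, and retains a hub in every cell of $D$. In that case $\A$ still ranges over $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\ax{Base}$ is immediate. Consider a submodel containing $w_0$. Its hubs are $a$-related to $w_0$, which gives $\ax{G1}$. The two paths in the antecedent of $\ax{G2}$ are paths in $\G$, so they end in the same cell. The antecedent of $\ax{G3}$ implies by induction that every cell retains $h$ and $q$.

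(2) Delete all $\rho$-worlds other than $w_0$. Then $\ax{G1}$ shows that every hub in a cell one step from $D$ is $a$-related to $w_0$. Such a cell has a hub by $\ax{Base}$, so $D$ is closed under steps. Each cell of $D$ is an $(r^+,r^+)$-step from itself, so \textit{all} its hubs are $a$-related to $w_0$.

Suppose that $x\in D$ satisfies $\gamma$ and has a $\sigma$-path to $y$ and a $\tau$-path to $z$. Delete the $q$-worlds outside $y$ and the $q'$-worlds outside $z$. Then $\ax{G2}$ gives $y=z$. Hence $r,u,\pi$ are total functions on $D$. Moreover $r$ and $u$ are injective and commute, $\pi(u(x))=\pi(x)$, and $\pi$ fixes the cells carrying $B$.

Choose $e\in D$ carrying $L$ and $B$, and delete the $q$-worlds outside the cells $r^iu^j(e)$. By $\ax{G3}$, these cells exhaust $D$. By $\ax{Base}$, the cell $r^iu^j(e)$ carries $L$ iff $i=0$, and carries $B$ iff $j=0$. If $r^iu^j(e)=r^{i'}u^{j'}(e)$ with $i\leq i'$, cancelling $r^i$ and inspecting $L$ gives $i=i'$. Likewise $j=j'$. The equations for $\pi$ give $\pi(r^iu^j(e))=r^i(e)$.

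(3) $\ax{Full}$ requires that $e$ retain a hub and both flags. If a cell retains a hub, then that hub is $a$-related to $w_0$. So the cell retains its three outgoing steps, and their targets retain hubs. By induction this applies to all of $D$, and the flags $L$ and $B$ propagate along the borders. The converse is clear.
\end{proof}

\begin{theorem}\label{thm.sub}
Let $n\geq2$ and $k\geq1$. On the submodel reading, satisfiability at depth at most $k$ is $\Sigma^1_{k+1}$-complete. At arbitrary depth it is equivalent to truth in second-order arithmetic.
\end{theorem}
\begin{proof}
\textit{Upper bounds.} By Lemma \ref{lem.ls}, we may code models and their submodels by sets of numbers. By induction on $\phi$, we effectively find both a $\Sigma^1_{j+1}$ and a $\Pi^1_{j+1}$ definition of its truth, where $j$ is its depth. Connectives and the number quantifiers for $\K_i$ preserve the existence of such a pair. A $\Pi^1_{j+1}$ definition for $\psi$ gives a $\Pi^1_{j+1}$ definition for $\Box\psi$, which is both $\Sigma^1_{j+2}$ and $\Pi^1_{j+2}$. Satisfiability adds an existential set quantifier.

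\textit{Lower bounds.} Every $\Sigma^1_{k+1}$ sentence can be put effectively in the form
\begin{equation}\label{eq.an}
\exists X_0\,\neg\exists X_1\,\neg\cdots\neg\exists X_{k-1}\,\neg S(X_0,\dots,X_{k-1})
\end{equation}
with $S$ in $\Sigma^1_1$. Take the tile system of Lemma \ref{lem.tableau} and flags $X_i^0,X_i^1$ for $i<k$. For $U\subseteq T$ write $\dot U$ for $\bigvee_{t\in U}\dot t$. Put
\begin{align*}
\ax{Fix}_j&=\ax{Full}\land\A\bigwedge_{i\leq j}(\dot X_i^1\lra\neg\dot X_i^0),\\
\ax{St}_j&=\ax{Fix}_j\land\A\Big(\bigwedge_{j<i<k}(\dot X_i^1\land\dot X_i^0)\land\bigwedge_{t\in T}\dot t\Big),\\
\ax{Run}&=\ax{Fix}_{k-1}\land\A\Big(\ax{Tile}\land(\dot L\to\dot T_L)\land\Big(\dot B\to\lr{\pi^{-1}}\dot T_*\land\bigvee_e\big(\dot T_e\land\bigwedge_{i<k}\dot X_i^{e_i}\big)\Big)\Big).
\end{align*}
Let $\Phi_{k-1}=\neg\Diamond\ax{Run}$, and $\Phi_j=\neg\Diamond(\ax{St}_{j+1}\land\Phi_{j+1})$ for $j<k-1$.

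Suppose $\M,w_0\vDash\ax{Base}\land\Box\ax{Grid}$. By Lemma \ref{lem.grid}, a submodel satisfying $\ax{St}_j$ retains the whole grid. It determines $X_0,\dots,X_j$, where $X_i$ is the set of $m$ such that $(m,0)$ carries $X_i^1$. Its submodels satisfying $\ax{St}_{j+1}$ determine the same $X_0,\dots,X_j$. They realize every $X_{j+1}$, because cells are disjoint and deleting flags of one colour affects no other colour. For the same reason, a submodel satisfying $\ax{St}_{k-1}$ satisfies $\Diamond\ax{Run}$ iff there is a tiling as in Lemma \ref{lem.tableau}, that is, iff $S(\bar X)$ holds.

By downward induction, $\Phi_j$ therefore expresses the part of (\ref{eq.an}) following $\exists X_j$. Every $X_0$ is realized by a standard grid satisfying $\ax{St}_0$. Hence
$$\ax{Base}\land\Box\ax{Grid}\land\ax{St}_0\land\Phi_0$$
is satisfiable iff (\ref{eq.an}) is true. This formula has depth $k$. All the constructions are uniform in $k$, which gives the last claim.
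\end{proof}

For $k=1$ the two boxes can be merged. So validity is $\Pi^1_2$-complete already for formulas $\Box\psi\to\chi$ with $\psi,\chi\in\EL_2$.

\subsection{The definable reading}

Updates can now no longer single out arbitrary cells, and a grid can be enforced only up to modal equivalence.

Fix a tile system and a tile $t_0$. Use the directions $r,u$ and the flags $q$, $B$, $O$ and $t\in T$, where $O$ marks the origin. We also use a \textit{marker} colour $m$, which plays the role of $q$ for $a$-classes. Again $c,d$ range over all ports. Define the cell formula
\begin{align*}
\ax{Good}={}&\dot h\land\dot q\land\lr{r}\top\land\lr{u}\top\land\ax{Tile}\land\K_b\neg\rho\land\bigwedge_c\big(\dot c\land\K_b(c\to\hK_am\land\K_a\neg(\rho\lor h))\big)\\
&\land(\dot O\to\dot B)\land(\dot B\to[r]\dot B\land[r^{-1}]\dot B)\land(\dot B\land[r^{-1}]\bot\to\dot O).
\end{align*}
Let $\Delta$ be the conjunction of the following formulas:
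\begin{center}
\begin{tabular}{ll}
$\ax{D1}$&$\E\lr{c,d}(\dot h\land\dot q)\to\E\dot q$\\
$\ax{D2}$&$\A(\lr{c,d}\dot q\to[c,d]\dot q)$\\
$\ax{D3}$&$\A(\lr{r}\lr{u}\dot q\to[u][r]\dot q)$\\
$\ax{D4}$&$\A(\hK_b(c\land\hK_am)\to\K_b(c\to\hK_am))$\\
$\ax{D5}$&$\E(\dot O\land\dot q)\to\A(\dot O\to\dot q)$\\
$\ax{D6}$&$\A\K_b(\hK_ig\lra\hK_bg)$, for agents $i\neq a,b$ and $g\in\{q,r^+,r^-\}$
\end{tabular}
\end{center}
Three more formulas express recurrence, the poverty of the letters, and standardness:
\begin{align*}
\ax{Rec}&=\Box\Big(\E(\dot B\land\dot q)\land\A\big(\dot B\land\dot q\to\dot T\land\lr{r}(\dot h\land\dot B\land\dot q)\big)\to\E(\dot B\land\dot q\land\dot t_0)\Big),\\
\ax{Poor}&=\bigwedge_{c\in\{r^+,r^-\}}\Box\Big(\A\big(\dot c\land\K_b(h\lor(c\land\K_ac))\big)\to\Box(\E\dot c\to\A\dot c)\Big),\\
\ax{Std}&=\A\K_b\Big(r^+\to\Box\big(\hK_ar^-\to\Diamond\hK_a(r^-\land\K_b\neg r^+)\big)\Big).
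\end{align*}
As before, $\dot T$ is $\bigvee_{t\in T}\dot t$. Finally, put
$$\Theta_1=\rho\land\E\dot O\land\A\Big(\ax{Good}\land\bigwedge_{c,d}[c,d](\dot h\land\dot q)\Big)\land\Box\Delta,\qquad\Theta_2=\Theta_1\land\ax{Rec}\land\ax{Poor}\land\ax{Std}.$$
These have depth $1$ and $2$ respectively. We write $\delta_j$ for $\lr{r^{-1}}^j\top$, which says that $j$ backward steps are possible.

\begin{lemma}\label{lem.build}
If there is a tiling, then $\Theta_1$ is satisfiable. If there is one with $t_0$ infinitely often in the bottom row, then $\Theta_2$ is satisfiable.
\end{lemma}
\begin{proof}
Take the standard grid in which every cell carries $q$ and its tile, the bottom row carries $B$, and $(0,0)$ carries $O$. Add to each link one world of colour $m$, forming a singleton class for every agent other than $a$. The $\Box$-free conjuncts of $\Theta_1$ hold at $w_0$. The formula $\Delta$ holds in every submodel containing $w_0$. Indeed, all hubs are $a$-related to $w_0$, each cell and each link has at most one port of each colour, $r$ and $u$ commute, and the origin is unique.

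If a submodel satisfies the antecedent in $\ax{Rec}$, then a final segment of the bottom row retains its hubs, its tiles and the flags $B,q$. So $\ax{Rec}$ holds when $t_0$ recurs.

Suppose that a submodel satisfies the antecedent in $\ax{Poor}$. Its connected component at $w_0$ consists of $w_0$, some hubs, and one $c$-port attached to each of these hubs. Any two of these ports are exchanged by an automorphism of the component. A further announcement thus keeps all of them or none, and $\E\dot c\to\A\dot c$ holds after it.

For $\ax{Std}$, let $\N$ be a submodel containing $v=(x,r^+)$ and $(r(x),r^-)$. There is a largest $j$ with $\N,v\vDash\delta_j$, and the cell $r(x)$ satisfies $\delta_{j+1}$ in $\N$. After announcing $r^+\to\neg\delta_{j+1}$, both of these ports remain, but $(r(x),r^+)$ does not. So $\hK_a(r^-\land\K_b\neg r^+)$ is then true at $v$.
\end{proof}

For the converse, suppose $\M,w_0\vDash\Theta_1$. Let $C$ be the closure of $D$ under steps. The set $C$ may be larger than $D$, and we will transfer only $\EL_n$-formulas from $D$ to $C$. The \textit{type} of a cell is the set of cell formulas true in it.

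\begin{lemma}\label{lem.transfer}
Let $\psi$ be a cell formula and $\xi$ a Boolean combination of $\EL_n$-formulas $\K_a\chi$.
\begin{enumerate}
\item If $\psi$ holds throughout $D$, it holds throughout $C$. In particular, $\ax{Good}$ does.
\item $\lr{c,d}\psi\to[c,d]\psi$ and $\lr{r}\lr{u}\psi\to[u][r]\psi$ hold throughout $C$.
\item $\hK_b(c\land\xi)\to\K_b(c\to\xi)$ holds throughout $C$.
\item All cells of $C$ that carry $O$ have the same type.
\item For $i\neq a,b$, $c\in\{r^+,r^-\}$ and $\chi\in\EL_n$, the formula $\hK_i(c\land\chi)\lra\hK_b(c\land\chi)$ holds at every port in a cell of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Announcing $q\to\psi$ deletes exactly the $q$-worlds in the cells where $\psi$ fails. So $\ax{D1}$, $\ax{D2}$, $\ax{D3}$ and $\ax{D5}$ hold in $\M$ with $\dot q\land\psi$ in place of $\dot q$.

(1) Every cell one step from $D$ carries $h$ and $q$, so $\ax{D1}$ gives $\E\lr{c,d}\psi\to\E\psi$. Applied to $\neg\psi$, this says that $\A\psi$ implies $\A[c,d]\psi$. Since $[c,d]\psi$ is again a cell formula, we can iterate.

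(2) All cells of $C$ carry $q$. So $\ax{D2}$ and $\ax{D3}$ give these formulas throughout $D$, and (1) applies.

(3) Announce $m\to\xi$. By $\ax{Good}$, every port in a cell of $D$ has a marker in its $a$-class. After the announcement it has one iff $\xi$ was true there. Apply $\ax{D4}$ and (1).

(4) Fix $e\in D$ carrying $O$. If $\psi$ holds in $e$, then $\ax{D5}$ gives $\A(\dot O\to\psi)$, and (1) applies.

(5) The claim is expressed by a cell formula, so it suffices to consider a port $v$ in a cell of $D$. Let $v_0$ be a $q$-world in that cell. Announcing $c\to\chi$ retains $v_0$, so $\ax{D6}$ for $g=c$ gives the equivalence at $v_0$. Let $\eta$ be whichever of $\hK_i(c\land\chi)$ and its negation is true at $v_0$. Announcing $q\to\eta$ retains $v$ and $v_0$. By $\ax{D6}$ for $g=q$, the world $v$ is $i$-related to a world that satisfies $\eta$ in $\M$. Hence $v$ satisfies $\eta$, and the equivalence holds at $v$.
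\end{proof}

Let $f\in\{r,u\}$. Every $x\in C$ has an $f$-successor. By Lemma \ref{lem.transfer}(2), all of them have the type $\{\psi\mid\lr{f}\psi\text{ holds in }x\}$. So $r$ and $u$ act on the types of cells of $C$, and by the same item the actions commute. Let $o$ be the type of the cells carrying $O$. Since $\ax{Tile}$ holds throughout $C$,
\begin{equation}\label{eq.lambda}
\lambda(i,j)=\text{the tile }t\text{ such that }\dot t\in r^iu^j(o)
\end{equation}
defines a tiling. Thus $\Theta_1$ is satisfiable iff there is a tiling.

From now on, suppose $\M,w_0\vDash\Theta_2$.

\begin{lemma}\label{lem.poor}
Let $c\in\{r^+,r^-\}$ and let $\beta$ be any propositional formula. Then $\hK_b(c\land\beta)$ has the same truth value in all cells of $C$. Also, $\hK_a(c\land\beta)$ has the same truth value at all $c$-ports in cells of $C$.
\end{lemma}
\begin{proof}
Let $\xi$ be $\beta$ or $\hK_a(c\land\beta)$. Announce $\rho\lor h\lor c$. This does not change the truth value of $\xi$ at $c$-ports, and by $\ax{Good}$ it makes the antecedent in $\ax{Poor}$ true. Now announce $c\to\xi$. The consequent in $\ax{Poor}$ shows that $\M,w_0$ satisfies
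$$\E\hK_b(c\land\xi)\to\A\hK_b(c\land\xi).$$
So $\hK_b(c\land\xi)$ is constant on $D$, and hence on $C$ by Lemma \ref{lem.transfer}(1). For $\xi=\beta$ this is the first claim. For $\xi=\hK_a(c\land\beta)$ it gives the second, by Lemma \ref{lem.transfer}(3).
\end{proof}

The next lemma is the central step.

\begin{lemma}[Standardness]\label{lem.std}
No cell of $D$ satisfies $\delta_j$ for all $j$.
\end{lemma}
\begin{proof}
Call a cell of $C$ \textit{deep} if it satisfies every $\delta_j$. Suppose that $x\in D$ is deep, and let $v$ be an $r^+$-port in $x$. Put $\N=\M|(r^+\lor r^-)$. Let $Z$ be the set of worlds reachable from $v$ in $\N$ along $\sim_a$ and $\sim_b$.

\textit{Every world of $Z$ lies in a deep cell.} It suffices to consider a $(c,d)$-step from a deep cell $y$ to a cell $y'$, with $c,d\in\{r^+,r^-\}$. If $c=d$, there is also such a step from $y$ to itself, so $y'$ has the type of $y$ by Lemma \ref{lem.transfer}(2). If the step is an $r$-step, then $y'$ satisfies every $\delta_{j+1}$. If it is an $r^{-1}$-step, then $y$ satisfies $\lr{r^{-1}}\delta_j$, so $y'$ satisfies $\delta_j$ by Lemma \ref{lem.transfer}(2).

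\textit{Every $a$-class in $Z$ contains both colours.} A deep cell satisfies $\lr{r}\top$ and $\lr{r^{-1}}\top$. By Lemma \ref{lem.transfer}(3), all its $r^+$-ports satisfy $\hK_ar^-$ and all its $r^-$-ports satisfy $\hK_ar^+$.

\textit{In $\N$, every $\chi\in\EL_n$ is equivalent on $Z$ to a propositional formula.} We use induction on $\chi$. The set $Z$ is closed under $\sim_a$ and $\sim_b$ in $\N$. For propositional $\beta$ and $i\in\{a,b\}$, the formula $\hK_i\beta$ holds in $\N$ iff $\hK_i(r^+\land\beta)\lor\hK_i(r^-\land\beta)$ holds in $\M$. Both disjuncts are constant on $Z$ by Lemma \ref{lem.poor}. For $i=a$ this uses the fact that each $a$-class in $Z$ contains both colours. So $\hK_i\beta$ is equivalent on $Z$ to $\top$ or $\bot$. For any other agent $i$, apply Lemma \ref{lem.transfer}(5) to the relativization of $\chi$ to $r^+\lor r^-$. It shows that $\hK_i\chi$ and $\hK_b\chi$ agree on $Z$ in $\N$.

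We have $\N,v\vDash\hK_ar^-$. By $\ax{Std}$, some announcement $\chi$ in $\N$ retains $v$ and makes $\hK_a(r^-\land\K_b\neg r^+)$ true at $v$. Let $\beta$ be propositional and equivalent to $\chi$ on $Z$. Since $v$ satisfies $r^+\land\beta$, Lemma \ref{lem.poor} gives a world satisfying $r^+\land\beta$ in every cell that meets $Z$. These worlds belong to $Z$, so they survive the announcement. Then $\K_b\neg r^+$ is false at every surviving world of $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.rec}
In the tiling (\ref{eq.lambda}), $t_0$ occurs infinitely often in the bottom row.
\end{lemma}
\begin{proof}
Fix $j$. Taking $j$ steps in direction $r$ from a cell carrying $O$, we reach a cell of $C$ that satisfies $\dot B\land\delta_j$. By Lemma \ref{lem.transfer}(1), some cell of $D$ satisfies this formula too. The formula is preserved by $r$-steps. So announcing $q\to\delta_j$ makes the antecedent in $\ax{Rec}$ true, and we obtain a cell $x\in D$ satisfying $\dot B\land\delta_j\land\dot t_0$.

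By Lemma \ref{lem.std}, there is a largest $j'\geq j$ such that $x$ satisfies $\delta_{j'}$. Follow $j'$ backward steps from $x$ to a cell $z$. Then $z$ satisfies $[r^{-1}]\bot$ by maximality. By $\ax{Good}$ it carries $B$, and therefore $O$. So $z$ has type $o$ and $x$ has type $r^{j'}(o)$. Hence $\lambda(j',0)=t_0$.
\end{proof}

\begin{theorem}\label{thm.def}
Let $n\geq2$. On the definable reading, satisfiability is $\Pi^0_1$-complete at depth at most $1$. It is $\Sigma^1_1$-complete at depth at most $k$ for every $k\geq2$, and at arbitrary depth.
\end{theorem}
\begin{proof}
The lower bounds follow from Theorem \ref{thm.tile}, Lemma \ref{lem.build}, the tiling (\ref{eq.lambda}) and Lemma \ref{lem.rec}. For the upper bounds we first eliminate $\Kh$.

$\APAL$ has a sound and complete system with effectively given axioms and rules, one of which has a premise for every epistemic formula \cite{BBDHHL08,BD15}. A formula is thus valid iff it belongs to every set that contains the axioms and is closed under the rules. This is a $\Pi^1_1$ condition.

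Now let $\phi$ have depth at most $1$. Translate it into first-order logic with a sort for worlds and a sort for sets of worlds. Each $\Box\psi$ becomes a quantifier over the sets containing the current world, followed by the relativized standard translation of $\psi$. Add finitely many axioms: the $\sim_i$ are equivalence relations, and the sets include the extensions of the letters of $\phi$ and are closed under the Boolean operations and the operators $\K_i$.

A model of $\phi$, with its definable sets, satisfies the resulting sentence. Conversely, if the sentence is satisfiable, it has a countable model. Interpret the infinitely many letters not in $\phi$ so that they enumerate the sets of the second sort. The definable sets are then exactly these sets, so $\phi$ holds. Satisfiability is therefore $\Pi^0_1$.
\end{proof}

Theorems \ref{thm.one}, \ref{thm.sub} and \ref{thm.def} together prove Theorem \ref{thm.main}. The formula $\Theta_2$ belongs to $\APAL$, and the $\Pi^1_1$ upper bound applies to all of $\APAL$. So we also have the following.

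\begin{corollary}\label{cor.apal}
For every finite $n\geq2$, the validities of $\APAL$ over $\SFive_n$ models are $\Pi^1_1$-complete. In particular, they have no recursive axiomatization.
\end{corollary}

\begin{corollary}
On either reading, each of the following holds iff $n=1$: $\DELKh_n$ is as expressive as $\EL_n$; it is decidable; it is recursively axiomatizable. On the submodel reading with $n\geq2$, even an effectively presented system with $\omega$-rules cannot be sound and complete.
\end{corollary}
\begin{proof}
The first claim follows from Theorems \ref{thm.main} and \ref{thm.local} and Proposition \ref{prop.nored}. For the second, the theorems of such a system form a $\Pi^1_1$ set, as in the proof of Theorem \ref{thm.def}. The validities are $\Pi^1_2$-hard.
\end{proof}

\section{Related work}\label{sec.rel}

\subsection{Quantifying over announcements}

French and van Ditmarsch \cite{FD08} introduced the use of $\Box$ to make steps functional and commuting up to modal equivalence. See also \cite{ADF16}. Our $\ax{D2}$ and $\ax{D3}$ follow this method, and the cells and ports resemble the coding in \cite{GK23}. The hubs are a form of the spy-point technique \cite{BS95}. The co-r.e.\ upper bound for satisfiability stated in \cite{FD08} predates the discovery that the finitary system is unsound \cite{Kuijer15}. Theorem \ref{thm.def} shows that this bound holds at depth one and fails at depth two.

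The closest result to Corollary \ref{cor.apal} is that of Galimullin and Kuijer \cite{GK23}. They reduce recurring tilings to $\APAL$ with common knowledge, using three agents. We need two agents and no common knowledge. The new ingredient is the combination of $\ax{Poor}$ and $\ax{Std}$ in Lemma \ref{lem.std}.

\subsection{Other second-order modalities}

Modalities over submodels are studied model-theoretically in \cite{SS18}. With two $\SFive$ modalities and propositional quantifiers, one obtains the complexity of full second-order logic \cite{AT02}. Lemma \ref{lem.ls} shows why the submodel reading stops at second-order arithmetic. If $\Box$ ranges over refinements, which need not be public, it can be eliminated for any number of agents \cite{HFD12}. Single-agent refinement modal logic over arbitrary Kripke models is $\AEXP$-complete \cite{BDP15}.

\subsection{Inquisitive logic}

The logic of \cite{WWW22} has been extended with tensor disjunction and propositional quantifiers, still for one agent \cite{WWWtensor}. Coding a bit by two worlds, one of which is deleted, is used for inquisitive model checking in \cite{GC24}. Section \ref{sec.one} applies this idea to exponentially many bits. Two other extensions of the theory of $\InqB$ have recently been shown not to be recursively axiomatizable. One is first-order inquisitive logic \cite{CK26}. The other is Medvedev logic, the schematic fragment of $\InqB$ \cite{AK26,Paw26}. Our proofs do not use these results.

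\section{Conclusions}\label{sec.conc}

The know-how interpretation of inquisitive logic extends to many agents with its axioms intact, as long as each update is assessed by one agent. This covers all the updates produced by decoding formulas $\Kh_i\alpha$. Once an update may be assessed by two agents, neither reading of $\Box$ has a recursive axiomatization. Theorem \ref{thm.main} gives the exact complexity at every positive depth. We leave three questions open.
\begin{itemize}
\item Our reductions use an unbounded number of letters. Do the results for $n\geq2$ already hold with one letter?
\item On the definable reading, the validities of depth one are recursively enumerable. Is there a natural finitary calculus for them?
\item Can Lemma \ref{lem.std} be adapted to group and coalition announcement logic, for which \cite{GK23} raises the same axiomatization problem?
\end{itemize}

\end{document}
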